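\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Rset}{\mathbb{R}}
\newcommand{\Cset}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{The number of Weyl aligned null directions\\ in higher-dimensional Lorentzian geometry.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Weyl tensor in dimension $n\geq5$ generically has no aligned null
direction (WAND). We ask how many it can have, a problem posed by Milson,
Coley, Pravda and Pravdov\'a. First, we construct real Weyl tensors with a
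finite alignment variety and at least $2\lfloor 2^{n-1}/3\rfloor$ real
WANDs. In 5D this gives ten, and we prove that no Weyl tensor has more than
ten isolated WANDs. We then show that in any dimension the complex alignment
variety has at most $2^{n+7\sqrt n+2}$ isolated points. The largest number of
principal null directions is therefore $4$ in 4D, $10$ in 5D, and
$2^{n+O(\sqrt n)}$ in general.
\end{abstract}

\section{Introduction}

In this paper we count the null directions aligned with a Weyl tensor. In
four dimensions a non-zero Weyl tensor has four such directions, counted with
multiplicity, and the ways in which they coincide are the Petrov types. The
notion of alignment was extended to all dimensions by Milson, Coley, Pravda
and Pravdov\'a \cite{mcpp,cmpp}. They proved that for $n\geq5$ the alignment
equations of a generic Weyl tensor have no solution, real or complex. They
called the Weyl aligned null directions (WANDs) \emph{principal} when the
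alignment variety is finite, and asked for an upper bound on the number of
principal directions in each dimension \cite[Discussion, item 2]{mcpp}.

Later work has dealt mostly with multiple WANDs and with refinements of the
special types \cite{chow,opp}. Thus, by a theorem of Wylleman reported in
\cite{opp}, the multiple WANDs of a type D tensor form a sphere. Simple WANDs
have been found for particular metrics, such as the black ring
\cite{pp}, which has regions with four of them \cite{easson}. The review
\cite{opp} records that the number of WANDs may be zero, finite or infinite.
We know of no earlier bound in the finite case other than $4^{n-2}$, which
follows from B\'ezout's theorem because the alignment equations are quartics
in $n-2$ variables.

Let $p_n$ be the largest number of real WANDs of a real Weyl tensor with
finite alignment variety, so that $p_4=4$. We prove that
\begin{equation}\label{eq:main}
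 p_5=10,\qquad\qquad
 2\left\lfloor\frac{2^{n-1}}{3}\right\rfloor\;\leq\;p_n\;\leq\;
 2^{\,n+7\sqrt n+2}\quad(n\geq5).
\end{equation}
In particular $p_n^{1/n}\to2$. The lower bound takes the values
$10,20,42,84,\ldots$ for $n=5,6,7,8,\ldots$. We do not determine $p_n$
exactly for $n\geq6$.

The lower bound comes from Weyl tensors that change sign under a space-like
reflection. Their WANDs in the mirror are the zeros of a vector field on a
sphere. We produce many zeros by a sequence of small perturbations, in the
manner of Harnack's construction of real plane curves.

For the five-dimensional upper bound we use De Smet's spinor
\cite{desmet,godazgar}, whose relation to boost weight was worked out by
Monteiro, Nicholson and O'Connell \cite{mno}. This turns WANDs into twistor
lines on a quartic surface. Such lines have been studied for their own sake.
A smooth cubic contains at most five \cite{aps}. For smooth quartics, the
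account in \cite{ab} gives the upper bound sixteen and an example, due to
Salamon and Viaclovsky, with eight. Our surfaces carry an involution without
fixed points, and we apply the Lefschetz formula to it, as is customary in
real algebraic geometry \cite{dk}. Most of the work goes into the singular
surfaces.

For the general upper bound we rewrite the alignment equations with auxiliary
variables. Galligo's theorem on generic initial ideals shows that a special
subset of these equations accounts for the whole linearization at every
isolated solution. The equations in this subset behave like quadrics, rather
than quartics, in a weighted B\'ezout count.

\section{Preliminaries.}
\subsection{The alignment variety.}

Let $V$ be $n$-dimensional Minkowski space, with inner product
$\ip{\cdot}{\cdot}$ of signature $(-+\cdots+)$, and put $m=n-2$. The complex
null directions form a smooth $m$-dimensional quadric $Q\subset\PP(V_\Cset)$,
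whose real points form a sphere $S^m$. A \emph{Weyl tensor} is a trace-free
tensor $C$ with the algebraic symmetries of the Riemann tensor. It is real
unless we say otherwise. For a vector $k$ we write
\[
 J_k(x,y)=C(k,x,k,y).
\]
This form is symmetric in $x,y$ and quadratic in $k$, and $J_k(k,\cdot)=0$.

\begin{defn}
A direction $[k]\in Q$ is \emph{aligned} with $C$ if $J_k$ vanishes on
$k^\perp$. The aligned directions form the \emph{alignment variety}
$\bV(C)\subset Q$. A \emph{WAND} is a real point of $\bV(C)$. It is
\emph{isolated} if it is isolated in the set of WANDs.
\end{defn}

In a null frame $\ell,\mathbf n,m_i$ with $\ell=k$, the space $k^\perp$ is
spanned by $\ell$ and the $m_i$. Our condition is therefore the condition
$C_{0i0j}=0$ of \cite{mcpp}. Note that an isolated WAND need not be an
isolated point of the complex variety $\bV(C)$.

\subsection{Counting isolated solutions.}

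The multiplicity of an isolated solution of a polynomial system is the
dimension of its local algebra. We will use a standard weighted form of
B\'ezout's inequality.

\begin{lem}\label{lem:bezout}
Give the variables $z_1,\ldots,z_N$ positive rational weights
$\omega_1,\ldots,\omega_N$, and let $f_1,\ldots,f_N$ be complex polynomials of
weighted degrees at most $d_1,\ldots,d_N$. The multiplicities of the isolated
solutions of $f_1=\cdots=f_N=0$ add up to at most
$\prod d_i/\prod\omega_i$.
\end{lem}
\begin{proof}
Rescale so that all the $\omega_i$ and $d_i$ are integers. The substitution
$z_i=\zeta_i^{\omega_i}$ is finite and flat of degree $\prod\omega_i$, so it
multiplies the sum of multiplicities by this degree. The new equations have
ordinary degrees at most $d_i$. The usual B\'ezout inequality
\cite[\S12.3]{fulton} bounds the new sum by $\prod d_i$.
\end{proof}

\section{Weyl tensors with many aligned directions.}
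\label{sect:lower}

\begin{thm}\label{thm:lower}
For every $n\geq5$ there is a Weyl tensor $C$ such that $\bV(C)$ is finite
and contains at least $2\lfloor2^{n-1}/3\rfloor$ real points.
\end{thm}

We first solve an auxiliary problem about vector fields, and then convert the
solution into a Weyl tensor.

\subsection{Quadratic vector fields on the ball.}

\begin{defn}
A polynomial map $F:\Rset^d\to\Rset^d$ is \emph{admissible} if both $F(x)$
and $x\cdot F(x)$ have degree at most $2$. A point $x\in S^{d-1}$ is a
\emph{regular normal point} of $F$ if there is a $\lambda\neq0$ such that
$(x,\lambda)$ is a non-degenerate solution of
\[
 F(x)=\lambda x,\qquad |x|^2=1.
\]
\end{defn}

Here non-degenerate means that the Jacobian is invertible. A regular normal
point is a non-degenerate zero of the tangential part of $F$ on $S^{d-1}$.
Let
\[
 a_d=\tfrac13\bigl(2^{d+1}+(-1)^d\bigr),\qquad\text{so that}\qquad
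 a_0=a_1=1,\quad a_{d+1}=a_d+2a_{d-1}.
\]

\begin{lem}\label{lem:field}
For every $d\geq1$ there is an admissible $F:\Rset^d\to\Rset^d$ with the
following properties.
\begin{enumerate}
\item[(i)] $F$ has at least $a_{d+1}-1$ regular normal points.
\item[(ii)] $F$ has at least $a_d$ non-degenerate zeros in the open unit ball.
\item[(iii)] $F(x',0)=(G(x'),0)$ for $x'\in\Rset^{d-1}$, where $G$ has at
least $a_{d-1}$ non-degenerate zeros in the open unit ball of $\Rset^{d-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
For $d=1$ take $F(x)=x$. The single point of $\Rset^0$ counts as the zero of
$G$.

Suppose that $F$ has been found in dimension $d$, and let $\be$ be the last
basis vector of $\Rset^d$. Choose $\rho<1$ such that the zeros counted in (ii)
and (iii) have squared norm less than $\rho$. For small $\delta>0$ and
$0<\epsilon<\delta(1-\rho)$, define
\[
 \hat F(x,w)=\bigl(F(x)+(\delta w^2-\epsilon)\be,\;-\delta x_dw\bigr),
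 \qquad (x,w)\in\Rset^d\times\Rset.
\]
This map is admissible, since
$(x,w)\cdot\hat F=x\cdot F(x)-\epsilon x_d$. Below we use repeatedly that
non-degenerate solutions survive small perturbations.

On $w=0$ the map $\hat F$ restricts to $F-\epsilon\be$, which still has $a_d$
non-degenerate zeros in the ball. This gives (iii) for $\hat F$.

We turn to (ii). The zeros just mentioned have $x_d\neq0$, because the last
component of $F-\epsilon\be$ equals $-\epsilon$ on $x_d=0$. At these points
the Jacobian of $\hat F$ is block diagonal, with the extra entry
$-\delta x_d\neq0$. Hence they are non-degenerate zeros of $\hat F$. There are
$2a_{d-1}$ further zeros, given by
\[
 G(x')=0,\qquad x_d=0,\qquad w=\pm\sqrt{\epsilon/\delta}.
\]
They lie in the ball, because $|x'|^2+w^2<\rho+(1-\rho)$. The Jacobian
determinant there is $\pm2\delta^2w^2\det DG\neq0$. Altogether we have
$a_d+2a_{d-1}=a_{d+1}$ non-degenerate zeros.

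Finally, the normal points of $\hat F$ are the solutions of
\[
 F(x)+(\delta w^2-\epsilon)\be=\lambda x,\qquad
 (\lambda+\delta x_d)\,w=0,\qquad |x|^2+w^2=1.
\]
On $w=0$ we find the $a_{d+1}-1$ perturbed regular normal points of $F$. They
are regular for $\hat F$, since both $\lambda$ and the extra diagonal entry
$\lambda+\delta x_d$ of the Jacobian are non-zero for small $\delta$. Where
$w\neq0$, the last two equations can be solved non-degenerately for
$\lambda=-\delta x_d$ and $w=\pm(1-|x|^2)^{1/2}$. There remains
\begin{equation}\label{eq:reduced}
 F(x)+\delta\bigl((1-|x|^2)\be+x_dx\bigr)-\epsilon\be=0.
\end{equation}
By (ii), this equation has $a_d$ non-degenerate solutions with $|x|^2<\rho$.
If one of them had $x_d=0$, the last component of \eqref{eq:reduced} would
give $\epsilon=\delta(1-|x|^2)>\delta(1-\rho)$, contrary to our choice. So
$\lambda\neq0$, and each solution yields two regular normal points. The total
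is $a_{d+1}-1+2a_d=a_{d+2}-1$, which proves (i) for $\hat F$.
\end{proof}

\subsection{Weyl tensors that are odd under a reflection.}

Fix a unit space-like vector $u$ and put $V'=u^\perp$. Let $\cT$ be the space
of trace-free trilinear forms $T$ on $V'$ such that
\begin{equation}\label{eq:hook}
 T(x,y,z)=-T(y,x,z),\qquad T(x,y,z)+T(y,z,x)+T(z,x,y)=0.
\end{equation}
Each $T\in\cT$ defines a Weyl tensor $C_T$, as follows. We set
$C_T(x,y,z,u)=T(x,y,z)$ for $x,y,z\in V'$ and extend by the index symmetries.
The components with no argument $u$, or with two, are zero. The Bianchi
identity and the trace condition for $C_T$ reduce to the conditions imposed on
$T$.

Let $k\in V'_\Cset$ be null, and let $x,y\in V'_\Cset\cap k^\perp$. Then
$J_k(x,y)=J_k(u,u)=0$ and $J_k(x,u)=-T(x,k,k)$. Hence $[k]$ is aligned with
$C_T$ if and only if
\begin{equation}\label{eq:mirror}
 T(x,k,k)=0\qquad\text{for all }x\in V'_\Cset\cap k^\perp.
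\end{equation}

\begin{lem}\label{lem:finite}
Let $n\geq5$. For all $T$ in a dense subset of $\cT$, the variety $\bV(C_T)$
is finite.
\end{lem}
\begin{proof}
The real points of $\cT_\Cset$ that lie outside a proper algebraic subset are
dense in $\cT$. It therefore suffices to prove finiteness for a general
complex $T$.

Consider first the null directions $[k]$ in $V'_\Cset$, which form a quadric
of dimension $n-3$. Choose a null $k'\in V'_\Cset$ with $\ip{k}{k'}=1$. For
$a\in V'_\Cset$ orthogonal to $k$ and $k'$, the form
\[
 T(x,y,z)=\bigl(\ip ax\ip{k'}y-\ip ay\ip{k'}x\bigr)\ip{k'}z
\]
belongs to $\cT_\Cset$ and has $T(x,k,k)=\ip ax$. So for each $[k]$,
equation \eqref{eq:mirror} imposes $n-3$ independent linear conditions on $T$.
The variety of pairs $(T,[k])$ satisfying it has dimension $\dim\cT$, and its
general fibre over $\cT_\Cset$ is finite.

Every other null direction is spanned by $k=u+p$, with $p\in V'_\Cset$ and
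$\ip pp=-1$. For $x\in V'_\Cset\cap p^\perp$ we have $J_k(x,x)=-2T(p,x,x)$.
Let $s$ be a trace-free symmetric form on $V'_\Cset$ with $s(p,\cdot)=0$. Then
\[
 T(x,y,z)=\ip px\,s(y,z)-\ip py\,s(x,z)
\]
belongs to $\cT_\Cset$, and $T(p,x,x)=-s(x,x)$. So the alignment of $[k]$
imposes at least $\frac12n(n-3)$ independent linear conditions on $T$. The
vectors $p$ form a variety of dimension $n-2$, and $n-2<\frac12n(n-3)$ for
$n\geq5$. Hence a general $T$ has no aligned direction of this kind.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Put $d=n-2$ and take $F$ from Lemma \ref{lem:field}. Write the vectors of
$V'$ as $k=(t,\xi)\in\Rset\times\Rset^d$, with $\ip kk=-t^2+|\xi|^2$. Since
$F$ is admissible,
\[
 P(k)=t^2\bigl((\xi/t)\cdot F(\xi/t),\;F(\xi/t)\bigr)
\]
is a homogeneous quadratic polynomial map, and $\ip k{P(k)}=0$ identically.
Let $A(x,y,z)$ be the trilinear form, symmetric in $y,z$, with
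$A(x,k,k)=\ip x{P(k)}$. Polarizing $\ip k{P(k)}=0$ gives
$A(x,k,k)+2A(k,x,k)=0$. Hence
\[
 T_1(x,y,z)=\tfrac23\bigl(A(x,y,z)-A(y,x,z)\bigr)
\]
satisfies \eqref{eq:hook}, and $T_1(x,k,k)=\ip x{P(k)}$. We remove the trace
of $T_1$ by subtracting a form $\tau(x)\ip yz-\tau(y)\ip xz$. This does not
change the left side of \eqref{eq:mirror}. Call the result $T_0\in\cT$.

For $k=(1,\xi)$ with $|\xi|=1$, and $x=(0,\eta)$ with $\eta\cdot\xi=0$, we
have $T_0(x,k,k)=\eta\cdot F(\xi)$. Thus \eqref{eq:mirror} says that the
tangential part of $F$ vanishes at $\xi$. This equation has at least
\[
 a_{n-1}-1=2\lfloor2^{n-1}/3\rfloor
\]
non-degenerate real solutions, and they persist for all $T\in\cT$ near $T_0$.
By Lemma \ref{lem:finite}, some such $T$ has $\bV(C_T)$ finite.
\end{proof}

\section{Five dimensions.}
\label{sect:five}

\begin{thm}\label{thm:five}
A five-dimensional Weyl tensor has at most ten isolated WANDs. In particular,
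if it has finitely many WANDs, then it has at most ten. This number is
attained, and $p_5=10$.
\end{thm}

Theorem \ref{thm:lower} supplies the example, so only the upper bound has to
be proved. We may assume that $C\neq0$.

\subsection{WANDs as lines on a quartic surface.}

We recall the spinor description of five-dimensional Minkowski space; see
\cite{desmet,godazgar,mno}. The group $\mathrm{Spin}_0(1,4)\cong
\mathrm{Sp}(1,1)$ acts on $S=\Cset^4$. It preserves a symplectic form
$\Omega$ and commutes with an antilinear map $\sigma$ satisfying
$\sigma^2=-1$. The space $V_\Cset$ is identified with the bivectors in
$\Lambda^2S$ annihilated by $\Omega$. Complex null directions then correspond
to \emph{Lagrangian lines} in $\PP^3=\PP(S)$, that is, to the 2-planes of $S$
on which $\Omega$ vanishes. These form a hyperplane section of the
Grassmannian of lines. Real null directions correspond to the
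$\sigma$-invariant Lagrangian lines.

A $\sigma$-invariant subspace of $S$ has even dimension. Consequently $\sigma$
acts on $\PP^3$ without fixed points, no plane in $\PP^3$ is invariant, and
distinct invariant lines are disjoint. The invariant lines are also known as
twistor lines.

De Smet's construction is an equivariant linear isomorphism $C\mapsto\Psi$
from complex Weyl tensors to quartic forms on $S$ \cite{desmet}. For real $C$,
the reality condition of \cite{godazgar} says that $\Psi(\sigma s)$ is a
constant multiple of $\overline{\Psi(s)}$. So the quartic surface
\[
 X=\{\Psi=0\}\subset\PP^3
\]
is $\sigma$-invariant. The next lemma is a geometric restatement of the
boost weight decomposition in \cite{mno}.

\begin{lem}\label{lem:lines}
A null direction is aligned with $C$ if and only if its Lagrangian line lies
in $X$.
\end{lem}
\begin{proof}
Let $L,L'\subset S$ be the 2-planes of the vectors $\ell,\mathbf n$ of a null
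frame, so that $S=L\oplus L'$. The boost $\ell\mapsto\lambda\ell$,
$\mathbf n\mapsto\lambda^{-1}\mathbf n$ acts as $\lambda^{1/2}$ on $L$ and as
$\lambda^{-1/2}$ on $L'$. Under pull-back by this boost, the part of $C$ that
is multiplied by $\lambda^2$ is given by the $C_{0i0j}$. The part of $\Psi$
that is multiplied by $\lambda^2$ is given by $\Psi|_L$. By equivariance, one
vanishes exactly when the other does.
\end{proof}

Thus the WANDs are the $\sigma$-invariant Lagrangian lines in $X$. We call
these the \emph{aligned lines}. They are pairwise disjoint.

\subsection{Invariant curves of a free involution.}

\begin{lem}\label{lem:lefschetz}
Let $Y$ be a smooth connected projective surface with an antiholomorphic
involution $\sigma$ that has no fixed points. Then $h^{1,1}(Y)$ is even. If
$D_1,\ldots,D_N$ are pairwise disjoint, $\sigma$-invariant irreducible curves
with $D_i^2<0$, then $N\leq\frac12h^{1,1}(Y)$.
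\end{lem}
\begin{proof}
The complex linear map $\sigma^*$ exchanges $H^{p,q}$ and $H^{q,p}$. It acts
as the identity on $H^0$ and $H^4$, since $\sigma$ preserves the orientation
of $Y$. The Lefschetz number of $\sigma$ is zero, so the trace of $\sigma^*$
on $H^{1,1}$ is $-2$. The $(-1)$-eigenspace in $H^{1,1}(Y,\Rset)$ therefore
has dimension $\frac12h^{1,1}+1$.

Since $\sigma$ reverses the orientation of each $D_i$, the classes $[D_i]$ lie
in this eigenspace. They span a negative definite subspace of dimension $N$.
If $\kappa$ is a K\"ahler class, then $\kappa-\sigma^*\kappa$ is a K\"ahler
class in the same eigenspace, and it has positive square. Hence
$N+1\leq\frac12h^{1,1}+1$.
\end{proof}

\subsection{The upper bound.}

\begin{proof}[Proof of Theorem \ref{thm:five}]
Suppose first that $\Psi$ is reducible. It has no irreducible cubic factor,
for the remaining linear factor would define an invariant plane. So the
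components of $X$ are planes and quadrics. A plane or a quadric cone contains
at most one aligned line, since any two of its lines meet. On a smooth quadric
the aligned lines belong to one ruling, which is a conic in the Grassmannian.
If there are three or more, then the whole conic is Lagrangian. It is also
$\sigma$-invariant, because three skew lines determine the ruling. The fixed
points of $\sigma$ on the conic then form a circle, and none of these aligned
lines is isolated. Thus a component of degree $\nu$ contains at most $\nu$
isolated aligned lines, and $X$ contains at most four.

From now on $\Psi$ is irreducible. Let $\pi:Y\to X$ be the minimal resolution
of the normalization of $X$. This construction is canonical, so $\sigma$ lifts
to an antiholomorphic involution of $Y$ without fixed points. Let $H$ be the
pull-back of the hyperplane class and $K$ the canonical class of $Y$. The
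class $H$ is nef, and $H^2=4$.

The dualizing sheaf of $X$ is trivial. A generator pulls back to a rational
2-form on $Y$, whose divisor we denote by $-\Delta$. On the normalization, the
image of $\Delta$ is the conductor divisor. It is effective, and it is zero
only if $X$ has no singular curve. By minimality, $K\cdot E\geq0$ for every
exceptional curve $E$. The negativity lemma \cite[Lemma 3.39]{km} now gives
\[
 K\sim-\Delta,\qquad\Delta\geq0.
\]
In particular $K\cdot H\leq0$. In terms of the geometric genus $p_g$ and the
irregularity $q$, Noether's formula reads
\begin{equation}\label{eq:noether}
 h^{1,1}(Y)=10+10p_g-8q-K^2.
\end{equation}

A general plane section of $X$ is an irreducible quartic curve, so it has at
most three singular points. Hence at most three lines lie in the singular
locus of $X$. Every other aligned line has a strict transform $D\subset Y$.
These transforms are disjoint, invariant, smooth rational curves with
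\begin{equation}\label{eq:adj}
 H\cdot D=1,\qquad D^2=-2-K\cdot D.
\end{equation}
We distinguish three cases.

\emph{Case 1: $\Delta=0$.} Here $X$ has no singular line, and $D^2=-2$ for
every $D$. Also $p_g=1$ and $K^2=0$, so $h^{1,1}\leq20$ by
\eqref{eq:noether}. By Lemma \ref{lem:lefschetz} there are at most ten aligned
lines.

\emph{Case 2: $\Delta\neq0$ and $K+H$ is nef.} Now $p_g=0$. From
$(K+H)^2\geq0$ we get $K^2\geq-4-2K\cdot H\geq-4$, so $h^{1,1}\leq14$. From
$(K+H)\cdot D\geq0$ and \eqref{eq:adj} we get $D^2\leq-1$. By Lemma
\ref{lem:lefschetz} there are at most seven curves $D$. Allowing for three
singular lines, there are again at most ten aligned lines.

\emph{Case 3: $K+H$ is not nef.} Since $H$ is nef, the cone theorem provides a
$K$-negative extremal ray on which $K+H$ is negative. Such a ray is spanned by
a $(-1)$-curve, by a line in $Y=\PP^2$, or by a fibre of a $\PP^1$-bundle
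$Y\to B$ over a smooth curve \cite[Theorems 1.24 and 1.28]{km}. A $(-1)$-curve
$E$ would have $H\cdot E=0$ and so be exceptional, contradicting minimality.
The plane is excluded because $h^{1,1}$ is even. So $Y$ is a $\PP^1$-bundle.
Its fibre $f$ satisfies $0<H\cdot f<-K\cdot f=2$, that is, $H\cdot f=1$.

We claim that an irreducible curve $\Gamma$ with $H\cdot\Gamma=1$ and
$\Gamma^2\geq0$ is a fibre. The Hodge index theorem gives $4\Gamma^2\leq1$, so
$\Gamma^2=0$. Suppose that $\nu=f\cdot\Gamma>0$. Then $f,\Gamma$ is a basis of
$H^2(Y,\Rset)$, and $H\cdot f=H\cdot\Gamma=1$ forces $H=(f+\Gamma)/\nu$. This
gives $H^2=2/\nu\neq4$. Hence $f\cdot\Gamma=0$, and the claim follows.

Applied to $\Gamma=\sigma(f)$, the claim shows that $\sigma$ induces an
antiholomorphic involution of $B$. Since $h^{1,1}=2$, Lemma
\ref{lem:lefschetz} allows at most one $D$ with $D^2<0$. All the other curves
$D$ are fibres. The fibres map to lines in $\PP^3$, and the resulting map from
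$B$ to the Grassmannian has Pl\"ucker degree $H^2=4$. So either at most four
fibres map to Lagrangian lines, or all of them do. In the first event there
are at most $3+1+4=8$ aligned lines. In the second, every fixed point of
$\sigma$ on $B$ gives an aligned line. The fixed set is a union of circles,
and the map from $B$ is finite, so these lines are not isolated. At most $3+1$
isolated aligned lines remain.
\end{proof}

The proof also shows what happens when there are more than ten WANDs. In that
case they contain a curve, and $X$ has a component swept out by Lagrangian
lines. This component is a smooth quadric or a quartic scroll.

\section{Arbitrary dimension.}
\label{sect:upper}

\subsection{Isolated points of the alignment variety.}

\begin{thm}\label{thm:upper}
Let $C$ be a real or complex Weyl tensor in dimension $n\geq4$. The number of
isolated points of $\bV(C)$ is at most
\[
 2^{n+2}\,(2e)^{2\sqrt{2n-4}}\;\leq\;2^{\,n+7\sqrt n+2}.
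\]
\end{thm}

\begin{lem}\label{lem:gin}
Let $L$ be a linear space of symmetric bilinear forms on a complex vector
space, with $\dim L\leq m$. For a Zariski-general basis $y_1,y_2,\ldots$, the
only $\phi\in L$ such that $\phi(y_a,y_b)=0$ whenever $ab\leq2m$ is $\phi=0$.
\end{lem}
\begin{proof}
Regard $L$ as a space of quadratic forms in the dual coordinates
$Y_1>Y_2>\cdots$, and order the monomials lexicographically. Exactly $\dim L$
monomials occur as leading monomials of non-zero elements of $L$. By Galligo's
theorem \cite[\S15.9]{eisenbud}, in general coordinates this set is strongly
stable. This means that if it contains $Y_aY_b$, with $a\leq b$, then it
contains $Y_{a'}Y_{b'}$ for all $a'\leq a$ and $b'\leq b$. The number of such
monomials is $ab-\frac12a(a-1)>\frac12ab$. So the leading monomial $Y_aY_b$ of
any non-zero $\phi\in L$ has $ab<2m$, and $\phi(y_a,y_b)\neq0$.
\end{proof}

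\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $Z$ be the finite set of isolated points of $\bV(C)$.

\emph{The equations.} Choose a basis $x_0,\ldots,x_{n-1}$ of $V_\Cset$ such
that $\ip{x_0}k\neq0$ for all $[k]\in Z$. We use the coordinates
$k_a=\ip{x_a}k$ and work in the chart $k_0=1$. Then
\[
 y_a=x_a-k_ax_0,\qquad 1\leq a\leq n-1,
\]
is a basis of $k^\perp$. Introduce new variables $w_0,\ldots,w_{n-1}$ and the
polynomials
\[
 E_{ab}=J_k(x_a,x_b)-k_aw_b-k_bw_a,\qquad 0\leq a,b\leq n-1.
\]
In the space $\Cset^{2n-1}$ with coordinates
$k_1,\ldots,k_{n-1},w_0,\ldots,w_{n-1}$, let $M$ be defined by the $n+1$
equations
\begin{equation}\label{eq:M}
 \ip kk=0,\qquad E_{00}=E_{01}=\cdots=E_{0,n-1}=0.
\end{equation}
The last $n$ of these can be solved for $w$:
\[
 2w_0=J_k(x_0,x_0),\qquad w_b=J_k(x_0,x_b)-k_bw_0\quad(b\geq1).
\]
So $M$ is isomorphic to our affine chart of $Q$, and is smooth of dimension
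$m$. Substitution shows that on $M$
\begin{equation}\label{eq:EJ}
 E_{ab}=J_k(y_a,y_b),\qquad a,b\geq1.
\end{equation}
The common zeros of the $E_{ab}$ on $M$ are therefore the aligned directions
in the chart. We regard $Z$ as a subset of $M$.

\emph{The linearization.} At a point $z=[k]$ of $Z$, the derivative of
$k\mapsto J_k|_{k^\perp}$ is a linear map $\mathcal D_z$ from $T_zQ$ to the
symmetric forms on $k^\perp$. Since $J_k|_{k^\perp}$ vanishes at $z$, this map
is independent, up to a scalar factor, of the basis $x_a$. Its image has
dimension at most $m$. By \eqref{eq:EJ},
\[
 dE_{ab}(\xi)=(\mathcal D_z\xi)(y_a,y_b),\qquad \xi\in T_zM.
\]
Every basis $y_a$ of $k^\perp$ arises from some basis $x_a$, and $Z$ is
finite. So for a general basis $x_a$, Lemma \ref{lem:gin} applies to the image
of $\mathcal D_z$ at all $z\in Z$ simultaneously. Fix such a basis, and put
\[
 \mu=\sqrt{2m},\qquad \Lambda=\{(a,b):1\leq a,b\leq n-1,\ ab\leq\mu^2\}.
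\]
Then at each $z\in Z$, the common kernel in $T_zM$ of the $dE_{ab}$ with
$(a,b)\in\Lambda$ is $\ker\mathcal D_z$.

\emph{A square system.} For $0\leq c\leq m$, let $Z_c$ consist of the $z\in Z$
with $\dim\ker\mathcal D_z=c$. Let $g_1,\ldots,g_{m-c}$ be general linear
combinations of the $E_{ab}$ with $(a,b)\in\Lambda$. At each $z\in Z_c$ their
differentials on $M$ are independent. They cut out a smooth $c$-dimensional
germ $M_z\subset M$ with tangent space $\ker\mathcal D_z$.

On $M_z$, every $E_{ab}$ vanishes at $z$ to order at least two. The only
common zero of the $E_{ab}$ on this germ is $z$. Hence $c$ general linear
combinations $h_1,\ldots,h_c$ of all the $E_{ab}$ also have $z$ as an isolated
zero on $M_z$, for every $z\in Z_c$. The multiplicity of this zero is at least
the product of the orders of vanishing \cite[Corollary 12.4]{fulton}, and so
at least $2^c$. We conclude that \eqref{eq:M}, the $g_i$ and the $h_i$ form a
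system of $2n-1$ equations in $2n-1$ unknowns, for which every point of $Z_c$
is an isolated solution of multiplicity at least $2^c$.

\emph{The weights.} For $1\leq a\leq n-1$, put
\[
 \alpha_a=\min(1,a^2/\mu^2),\qquad\beta_a=\min(1,\mu^2/a^2).
\]
Give $k_a$ the weight $\alpha_a$, give $w_a$ the weight $2-\beta_a$, and give
$w_0$ the weight $1$. All the weights are positive rational numbers.

The polynomials \eqref{eq:M}, and all the $J_k(x_a,x_b)$, have weighted degree
at most $2$. For $a,b\geq1$, the monomial $k_aw_b$ has weight
$2+\alpha_a-\beta_b$, which is at most $3$. If $(a,b)\in\Lambda$, then
$a^2/\mu^2\leq\mu^2/b^2$. It follows that $\alpha_a\leq\beta_b$, and likewise
$\alpha_b\leq\beta_a$. So the $g_i$ have weighted degree at most $2$, and the
$h_i$ at most $3$.

It remains to bound the product of the weights from below. With
$t=\min(\lfloor\mu\rfloor,n-1)$ we have
\[
 \prod_a\alpha_a=\bigl(t!/\mu^t\bigr)^2\geq e^{-2\mu}.
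\]
Moreover $1-\beta/2\geq2^{-\beta}$ for $0\leq\beta\leq1$, and
$\sum_a\beta_a\leq\int_0^\infty\min(1,\mu^2/s^2)\,ds=2\mu$. Therefore
\[
 \prod_a(2-\beta_a)\geq2^{n-1}\,2^{-2\mu}.
\]
Lemma \ref{lem:bezout} now gives
\[
 2^c\,|Z_c|\leq\frac{2^{n+1}\,2^{m-c}\,3^c}{2^{n-1}\,(2e)^{-2\mu}},
 \qquad\text{that is,}\qquad
 |Z_c|\leq\Bigl(\frac34\Bigr)^c\,2^n\,(2e)^{2\mu}.
\]
Summing over $c$ proves the first bound. The second follows from
$2\sqrt2\,\log_2(2e)<7$.
\end{proof}

Theorems \ref{thm:lower}, \ref{thm:five} and \ref{thm:upper} together prove
\eqref{eq:main}.

\subsection{Isolated real directions.}

Theorem \ref{thm:upper} does not count isolated WANDs that lie on a
positive-dimensional component of $\bV(C)$. For these we record the bound
given by the usual Morse-theoretic method \cite{milnor}. It uses Senovilla's
characterization of WANDs as the zeros of a superenergy quartic
\cite{senovilla}. In low dimensions it is also the smaller of the two bounds.

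\begin{prop}\label{prop:real}
A Weyl tensor in dimension $n\geq5$ has at most $\frac12\,3^{n-1}$ isolated
WANDs.
\end{prop}
\begin{proof}
Write real null vectors as $k=(1,x)$, with $x\in S^{n-2}\subset\Rset^{n-1}$.
The function $f(x)=(J_k)_{ab}(J_k)^{ab}$ is a polynomial of degree at most
$4$. On the sphere it equals $\sum_{i,j}(C_{0i0j})^2$, computed in a frame
with $\ell=k$. So it is non-negative, and it vanishes exactly at the WANDs.

Given finitely many isolated WANDs, add to $f$ a small general linear
function. The result $\tilde f$ is a Morse function on the sphere, with a
local minimum near each of the given WANDs. Its critical points are
non-degenerate solutions of $\nabla\tilde f=\lambda x$, $|x|^2=1$. Apply Lemma
\ref{lem:bezout} with weight $1$ for each $x_i$ and weight $2$ for $\lambda$.
This shows that there are at most $3^{n-1}$ critical points. If $N$ of them
are minima, then at least $N-1$ have index one, because the sphere is
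connected. There is also a maximum. Hence $2N\leq3^{n-1}$.
\end{proof}

\section{Discussion}

The genericity theorem of \cite{mcpp} says that the typical number of WANDs
for $n\geq5$ is zero. We have found the opposite extreme exactly in five
dimensions, and its exponential growth rate in general. We end with some
consequences and open questions.

{\bf 1. The codimension of type I.} The pairs $(C,[k])$, with $C$ complex and
$[k]\in\bV(C)$, form a vector bundle over $Q$. Its fibres have codimension
$\frac12n(n-3)$ in the space of Weyl tensors. By Theorem \ref{thm:lower}, the
projection $(C,[k])\mapsto C$ has a finite non-empty fibre. Hence the complex
Weyl tensors with an aligned direction form an irreducible variety whose
codimension is exactly
\[
 \tfrac12n(n-3)-(n-2)=\tfrac12(n-1)(n-4).
\]
This is the value suggested by the dimension count in \cite{mcpp}.

{\bf 2. The exact maximum.} The expression $2\lfloor2^{n-1}/3\rfloor$ equals
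$p_n$ for $n=4$ and $n=5$. We do not know whether it does for larger $n$, or
even whether $p_n/2^n$ is bounded. In the first open case our results give
$20\leq p_6\leq121$. For $n\geq6$ we also do not know whether the number of
isolated WANDs obeys a bound $2^{n+o(n)}$ when $\bV(C)$ is infinite.

{\bf 3. Twistor lines.} Case 1 in the proof of Theorem \ref{thm:five} makes no
use of the Lagrangian condition. It shows that a smooth $\sigma$-invariant
quartic surface contains at most ten twistor lines. For such surfaces this
improves the bound of sixteen quoted in \cite{ab}.

{\bf 4. Gravitational lensing.} For $n=5$ and general $T$, equation
\eqref{eq:mirror} takes the form $\bar z=r(z)$ in a stereographic coordinate,
with $r$ rational of degree three. Equations of this form describe lensing by
three point masses, where ten is the largest possible number of images
\cite{kn,rhie}. Theorem \ref{thm:five} shows that the same number is the
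maximum over all five-dimensional Weyl tensors, with or without a reflection
symmetry.

\end{document}
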